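\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\def\bR{\mathbb R}
\def\bZ{\mathbb Z}
\def\cM{\mathcal M}
\def\Gr{\operatorname{Gr}}
\def\GL{\operatorname{GL}}
\def\Ext{\operatorname{Ext}}
\def\PT{\operatorname{PT}}
\def\Res{\operatorname{Res}}
\def\tR{\tilde R}

\newtheoremstyle{statement}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{statement}
\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheoremstyle{discussion}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{discussion}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\newtheorem{Step}[Theorem]{}
\numberwithin{equation}{Theorem}

\begin{document}

\title[On-shell diagrams, cyclic orders, and spheres]
{On-shell diagrams, cyclic orders, and\\ triangulations of the sphere}
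\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which non-planar MHV on-shell diagrams have a connected geometry
in the Grassmannian $\Gr(2,n)$: they are the diagrams glued from two-colored spheres.
In particular, the form of an irreducible diagram is the canonical form of a connected
region cut out by its poles if and only if the diagram comes from an even triangulation
of the sphere.
\end{abstract}

\maketitle

\section{Introduction}

A basic unsolved problem in the geometric theory of scattering amplitudes
is to find out what becomes of the positive Grassmannian beyond the planar limit.
A reduced on-shell diagram defines a logarithmic form on a subvariety of a Grassmannian.
If the diagram is drawn in a disc, then this is the canonical form of a positroid cell,
and the cell is parametrized by positive edge weights \cite{Po,ABCGPT,ABL}.
For other diagrams the form is still there, but it is not known in general
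whether there is a region behind it \cite{BFGW,PTZ,LOST,LPST}.

This paper treats the maximally helicity violating (MHV) case, that of top forms on $\Gr(2,n)$.
By the work of Arkani-Hamed, Bourjaily, Cachazo, Postnikov, and Trnka \cite{ABCPT},
the relevant diagrams can be described as follows.

\begin{Definition}\label{diagram}
Let $N$ be a set of $n\ge3$ points. A {\em diagram} on $N$ is a collection $T$ of $n-2$ triples
such that any $s\ge1$ of them cover at least $s+2$ points.
A sub-collection that covers exactly $s+2$ points is a {\em subdiagram}.
We call $T$ {\em irreducible} if it has no subdiagrams with $1<s<n-2$.
An {\em orientation} of $T$ is a choice of a cyclic order on each triple.
Given an orientation, $\Ext(T)$ denotes the set of cyclic orders on $N$ that extend all of these.
\end{Definition}

The on-shell graph is the incidence graph of points and triples,
with an external leg at each point.
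Irreducible diagrams with $n\ge5$ are the irreducible hypertrees of Castravet and Tevelev \cite{CT}
that consist of triples.

\begin{Step}\textsc{Forms and Cells.}
Represent a point of $\Gr(2,n)$ by vectors $\lambda_i\in\bR^2$, $i\in N$, and let
$p_{ij}=\det(\lambda_i,\lambda_j)$. By \cite{ABCPT}, the {\em on-shell form} of $T$ is
$\omega_T=\pm f_T\,d^{2n}\lambda/\GL_2$, where
\begin{equation}\label{expansion}
f_T=\sum_{\sigma\in\Ext(T)}\PT(\sigma),\qquad
\PT(\sigma)=\frac1{p_{\sigma_1\sigma_2}p_{\sigma_2\sigma_3}\cdots p_{\sigma_n\sigma_1}}.
\end{equation}
We take this as the definition. A change of orientation affects only the sign of $f_T$
(Lemma~\ref{reversal}).

A {\em cell} is a connected component of the real locus where all $p_{ij}\ne0$.
It is obtained from the positive Grassmannian by permuting the vectors and changing their signs.
Its canonical form is given, up to sign, by the Parke--Taylor factor $\PT(\sigma)$,
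where $\sigma$ is the cyclic order of the lines $\bR\lambda_i$.
The canonical form of an oriented union of cells is the sum of the canonical forms of these cells.
\end{Step}

Thus \eqref{expansion} presents $\omega_T$ as the canonical form of a union of cells,
but these cells do not have to fit together. Passing through a facet of a cell
transposes two consecutive points of the cyclic order.
We say that $\Ext(T)$ is {\em connected} if any two of its elements
are related by such transpositions within $\Ext(T)$.

Lisitsyn, Oktem, Sherman-Bennett, and Trnka \cite{LOST} asked what geometries can be attached
to MHV diagrams. For {\em internally planar} diagrams (those that are planar if external legs
are disregarded) they constructed a union of cells which is connected through facets.
In the irreducible case their region has no spurious facets.
This leaves the following

\begin{Question}
Which diagrams have a connected geometry?
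\end{Question}

The answer is shortest for irreducible diagrams.

\begin{Theorem}\label{irreducible}
Let $T$ be an irreducible diagram on $n\ge5$ points. The following conditions are equivalent:
\begin{enumerate}
\item $\omega_T$ is the canonical form of a connected component of the complement
to its polar divisor in the real Grassmannian;
\item $\omega_T$ is a linear combination of canonical forms of cells contained in one such component;
\item $\Ext(T)$ is connected for some orientation of $T$;
\item $T$ is the set of black faces of a triangulation of the sphere
in which every edge separates a black face from a white face.
\end{enumerate}
\end{Theorem}

Triangulations as in (4) are called {\em even}. They are rare:

\begin{Corollary}\label{rare}
The proportion of isomorphism classes of irreducible diagrams on $n$ points that satisfy
these conditions is at most $C^n/n!$ for some constant $C$.
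\end{Corollary}

To state the general result we need two more notions.

\begin{Definition}\label{spherical}
An oriented diagram is {\em spherical} if its triples are the oriented boundaries of the black faces
of a cell decomposition of an oriented sphere, with the points as vertices, in which every edge
separates a black face from a white face. White faces do not have to be triangles.
\end{Definition}

\begin{Definition}\label{chamber}
Let $U_T$ be the real locus in $\Gr(2,n)$ where $p_{ij}\ne0$ for all distinct $i,j$ that lie in a common triple.
A {\em chamber} is a connected component $R$ of $U_T$.
Its preimage in $(\bR^2)^N$ has two components, exchanged by a reflection.
We choose one of them and call it $\tR$. The cyclic order of the lines $\bR\lambda_i$
for $\lambda\in\tR$ orients every triple of $T$.

Let $M(\lambda)$ be the $(n-2)\times n$ matrix of the linear relations
$$p_{jk}\lambda_i+p_{ki}\lambda_j+p_{ij}\lambda_k=0,\qquad (i,j,k)\in T$$
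(see \cite[\S8]{CT} and \cite{ABCPT}). Let $\cM_R$ be the set of all real matrices
with the same pattern of signs and zeros as $M(\lambda)$, $\lambda\in\tR$.
We say that $R$ is {\em parametrized by positive weights} if the kernel of every matrix in $\cM_R$
is a plane that belongs to $R$. In this case $M\mapsto\ker M$ is a bijection onto $R$ from $\cM_R$
modulo positive rescalings of rows, with inverse induced by $\lambda\mapsto M(\lambda)$.
\end{Definition}

\begin{Theorem}\label{main}
Let $R$ be a chamber of an arbitrary diagram $T$, and orient $T$ by $\tR$.
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\omega_T$ is a linear combination of canonical forms of cells contained in $R$;
\item[(b)] $R$ is parametrized by positive weights;
\item[(c)] $\Ext(T)$ is connected;
\item[(d)] any two triples of $T$ are joined by a chain of spherical subdiagrams
in which consecutive members have a triple in common.
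\end{itemize}
If they hold, then $\pm\omega_T$ is the canonical form of $R$.
\end{Theorem}

The main difficulty is to produce a sphere out of condition (c).
We place the points on a circle and view each triple as a directed triangle that goes around the circle once.
If $\Ext(T)$ is connected, then every directed cycle made of edges of these triangles
has a well-defined winding number. We prove that any cycle of winding number $1$ can be completed
to a partition of all edges into such cycles (Theorem~\ref{filling}). These cycles are the white faces.

\begin{Remarks}\label{remarks}
(a) The existence of a connected geometry for spherical diagrams, which is the content of the implications
from (4) in Theorem~\ref{irreducible}, is due to \cite{LOST}.
Our contribution is the converse, together with the classification of arbitrary diagrams.

(b) The incidence graph of the irreducible diagram $\{712,734,756,135,246\}$
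is a subdivision of $K_{3,3}$. So $\Ext(T)$ is disconnected for all $32$ orientations.
On the other hand, take three copies of the black faces of an octahedron and identify them
along one oriented triple. This diagram on $12$ points satisfies (d) but is not internally planar.

(c) Even triangulations appear in \cite{CT}, where their black and white faces are shown to define
the same divisor on $\overline M_{0,n}$. For on-shell forms, the exchange of colors is the sphere move
of \cite{CEGM}, see also \cite{LOST}.
The Euler characteristic count in Lemma~\ref{sphere} is taken from \cite[\S7]{CT}.

(d) The implication (d)$\Rightarrow$(b) is Kasteleyn's argument \cite{Ka}, cf.~\cite{Sp}.
Its converse is related to P\'olya's permanent problem \cite{RST,McC},
but we do not use the solution of that problem.

(e) Canonical forms are understood additively, as for pseudo-positive geometries \cite{ABL,LOST}.
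We make no claims about the lower-dimensional boundaries of chambers.
The regions considered here are those that come from \eqref{expansion} and those that lie in one chamber.
The theorems do not address other unions of cells, which cross the complement of $U_T$.
\end{Remarks}

The paper is organized as follows. In Section~\ref{circle} we replace triples by polygons
and study configurations of points on a circle. In Section~\ref{cycles} we construct the spheres
and prove the equivalence of (c) and (d). In Section~\ref{corners} we single out the cyclic orders
that can be detected by residues, and show that connectedness can be tested on them.
In Section~\ref{weights} we return to the Grassmannian and prove Theorem~\ref{main}.
Section~\ref{last} deals with irreducible diagrams.

\tableofcontents

\section{Polygons on a Circle}\label{circle}

Our inductive arguments require a larger class of diagrams.
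A {\em polygon} $\Gamma$ is a simple directed cycle on $|\Gamma|\ge2$ points of $N$.
For a family $S$ of polygons, let $V(S)$ be the set of their vertices and let
$w(S)=\sum_{\Gamma\in S}(|\Gamma|-2)$.

\begin{Definition}
A {\em polygonal diagram} on $N$ is a finite non-empty family $T$ of polygons with $V(T)=N$ such that
\begin{equation}\label{hall}
|V(S)|\ge w(S)+2\quad\text{for every non-empty }S\subset T,
\end{equation}
with equality for $S=T$. A {\em subdiagram} is a non-empty subfamily for which equality holds.
We denote by $d$ the number of polygons and by $G$ the directed graph formed by their edges.
Edges of different polygons are regarded as different, so $G$ has $n-2+2d$ edges.
The {\em valence} of a point is the number of polygons through it.
\end{Definition}

An oriented diagram is a polygonal diagram that consists of triangles.
Adding digons with vertices in $N$ does not affect \eqref{hall}.
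Definition~\ref{spherical} applies to polygons as well.

\begin{Lemma}\label{basic}
Let $T$ be a polygonal diagram.
\begin{enumerate}
\item The graph $G$ is strongly connected.
\item If $S$ is a proper subdiagram, then some two different points of $V(S)$ are joined by a directed path
that uses no edges of $S$.
\item If subdiagrams $S_1,S_2$ share a polygon, then $S_1\cup S_2$ and $S_1\cap S_2$ are subdiagrams,
and $V(S_1)\cap V(S_2)=V(S_1\cap S_2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
A connected union of polygons is strongly connected. If $G$ has $c$ components then $n\ge w(T)+2c$,
which gives (1). Let $K_1,\dots,K_c$ be the connected components of $T\setminus S$.
If each of them has at most one vertex in $V(S)$, then
$$n\ge|V(S)|+\sum_i(|V(K_i)|-1)\ge w(T)+2+c,$$
which is absurd. This gives (2). For (3), we have
$$|V(S_1)\cup V(S_2)|+|V(S_1)\cap V(S_2)|=w(S_1\cup S_2)+w(S_1\cap S_2)+4,$$
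and it remains to apply \eqref{hall} to $S_1\cup S_2$ and $S_1\cap S_2$.
\end{proof}

\begin{Definition}
A {\em configuration} of $T$ is a map $\theta:N\to\bR/\bZ$ that sends the vertices of each polygon
to different points in the prescribed cyclic order. Configurations form an open subset
$X(T)\subset(\bR/\bZ)^N$. We call $T$ {\em coherent} if $X(T)$ is connected.

The {\em length} $\ell(e)\in(0,1)$ of an edge $e=(i\to j)$ is the representative of $\theta_j-\theta_i$.
Every polygon has length $1$. The signed length of any cycle of $G$ is an integer,
and this defines the {\em winding class} $[\ell]\in H^1(G,\bZ)$.
\end{Definition}

Components of $X(T)$ are chambers of a toric graphic arrangement, as in \cite{DMR}.
For the use of such polytopes in identities between Parke--Taylor factors, see \cite{PSTW}.

Injective configurations are dense in $X(T)$, and those with a given cyclic order form a connected set.
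Suppose $T$ consists of triangles. A general path in $X(T)$ changes the cyclic order by transpositions
of consecutive points. Conversely, if two elements of $\Ext(T)$ differ by such a transposition,
then no triple contains both transposed points, and the wall between the two orders lies in $X(T)$.
So components of $X(T)$ correspond to components of $\Ext(T)$, and condition (c) says that $T$ is coherent.

For $\phi:N\to\bR$ we write $\delta\phi(i\to j)=\phi_j-\phi_i$.
If $\ell+\delta\phi$ is positive on all edges, then $\theta+\phi$ is a configuration with these lengths.

\begin{Lemma}\label{winding}
Two configurations lie in the same component of $X(T)$ if and only if they have the same winding class.
\end{Lemma}

\begin{proof}
The winding class is locally constant. If $\ell'=\ell+\delta\phi$, then $\theta+t\phi$, $0\le t\le1$,
is a path in $X(T)$ from $\theta$ to a rotation of $\theta'$.
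\end{proof}

\begin{Step}\textsc{Contraction.}
Let $e=(i\to j)$ be an edge of a polygon with at least three vertices, and suppose that no other polygon
contains both $i$ and $j$. Removing $e$ and identifying $i$ with $j$ gives a family $T/e$ of $d$ polygons.
We call $e$ {\em contractible} if $T/e$ is defined and is a polygonal diagram.
A configuration of $T/e$ has a {\em lift} to $T$: put $j$ at the merged point and $i$ slightly before it.
Cyclic orders are lifted in the same way.

If $T$ consists of triangles and $n\ge4$, then $T/e$ consists of one digon and an oriented diagram
on $n-1$ points, which we denote by $T_e$. The lifts of elements of $\Ext(T_e)$ are exactly
the elements of $\Ext(T)$ in which $i$ and $j$ are consecutive.
\end{Step}

\begin{Lemma}\label{contraction}
Let $e$ be contractible. Two configurations of $T/e$ lie in the same component if and only if their lifts do.
In particular, if $T$ is coherent then so is $T/e$.
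\end{Lemma}

\begin{proof}
Contraction identifies $H^1(G,\bZ)$ with $H^1(G/e,\bZ)$. A configuration and its lift have the same
winding class, because an integer does not change under a small perturbation.
\end{proof}

\begin{Lemma}\label{twoedges}
Suppose $T$ consists of triangles and $n\ge4$. Then at least three points have valence at most $2$.
If $y$ is such a point and two edges join $y$ (in either direction) to different points $p,q$,
then one of these edges is contractible.
\end{Lemma}

\begin{proof}
The valences are positive and add up to $3n-6$, which gives the first claim.
If $y$ has valence $1$, then contracting an edge at $y$ replaces its triple by a digon and leaves
the other triples intact. So suppose that $y$ lies in two triples $\{y,a,b\}$ and $\{y,c,c'\}$.

Any set $A$ of at least two points contains at most $|A|-2$ triples.
Call $A$ {\em tight} if equality holds and $y\notin A$.
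Contracting an edge $yp$ of the first triple leaves the triples that avoid $y$, together with $\{p,c,c'\}$.
If this edge is not contractible, then either $p\in\{c,c'\}$, or some $s\ge1$ triples that avoid $y$
cover at most $s+2$ points together with $\{p,c,c'\}$. In both cases a tight set contains $p,c,c'$.
Similarly, a non-contractible edge $yq$ of the second triple gives a tight set that contains $q,a,b$.

If neither of our edges is contractible, we get tight sets $A,A'$ whose union contains $a,b,c,c'$.
They have two common points: $p$ and $q$ if the edges belong to different triples,
and the two points of the other triple different from $y$ if they belong to the same triple.
Hence $A\cup A'$ contains at least
$$(|A|-2)+(|A'|-2)-(|A\cap A'|-2)=|A\cup A'|-2$$
triples. Adding $y$ adds one point and two triples, which is impossible.
\end{proof}

\begin{Lemma}\label{nonempty}
Every polygonal diagram has a configuration.
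\end{Lemma}

\begin{proof}
We may assume that $n\ge3$. If $T$ consists of triangles, use induction on $n$:
for $n\ge4$ there is a contractible edge $e$, and we lift an element of $\Ext(T_e)$.
In general, discard the digons and replace each polygon $(v_1,\dots,v_m)$ by the triples
$(v_1,v_i,v_{i+1})$, $1<i<m$. An injective configuration of these $n-2$ triples is a configuration of $T$,
so it suffices to check that they form a diagram.
Let $A\subset N$ contain one of the triples, and let $S$ be the family of polygons with a triple in $A$.
The number of triples in $A$ is at most
$$\sum_{\Gamma\in S}(|\Gamma\cap A|-2)\le w(S)-|V(S)\setminus A|\le|A|-2,$$
as required.
\end{proof}

Let $S$ be a subdiagram of $T$, and let $\sigma$ be the cyclic order of an injective configuration of $S$.
We view $\sigma$ as a polygon on $V(S)$, and let $T_\sigma$ be obtained from $T$ by replacing $S$ with $\sigma$.
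Since $S$ and $\sigma$ have the same vertices and the same weight $w$, this is a polygonal diagram.
Its subdiagrams that contain $\sigma$ correspond to subdiagrams of $T$ that contain $S$,
and $X(T_\sigma)\subset X(T)$.

\begin{Lemma}\label{heredity}
Every such $\sigma$ is induced by a configuration of $T$. If $T$ is coherent, then so are $S$ and $T_\sigma$.
\end{Lemma}

\begin{proof}
The first claim is Lemma~\ref{nonempty} for $T_\sigma$. It shows that the image of the restriction map
$X(T)\to X(S)$ meets every component. So $S$ is coherent if $T$ is.

Let $\theta,\theta'\in X(T_\sigma)$. After an isotopy of the circle applied to $\theta'$, they agree on $V(S)$.
If $T$ is coherent, then $\ell'=\ell+\delta\phi$ on $G$. Since the graph of $S$ is connected,
we can assume that $\phi=0$ on $V(S)$. Then $\theta+t\phi$ joins $\theta$ to $\theta'$ within $X(T_\sigma)$.
\end{proof}

\section{Unit Cycles and Spheres}\label{cycles}

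In a coherent diagram every closed directed walk has a positive integer length,
which does not depend on the configuration.

\begin{Definition}
Let $T$ be coherent. A {\em unit cycle} is a closed directed walk of length $1$.
A {\em filling} of $T$ is a partition of the edges of $G$ into unit cycles.
\end{Definition}

A unit cycle is simple, since otherwise it would split into two closed walks.
The total length of all edges is $d$. So fillings are the same as partitions of the edges
into $d$ closed directed walks. For example, the polygons themselves form a filling.

Given a filling, take a black disc for each polygon and a white disc for each member of the filling,
and glue them along corresponding edges. The result is a closed orientable surface.
Its vertices are labeled by points of $N$, possibly with repetitions.

\begin{Lemma}\label{sphere}
Every component of this surface is a sphere whose vertices have different labels.
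Its black faces form a spherical subdiagram.
\end{Lemma}

\begin{proof}
Let a component have $v$ vertices, and let $S$ be the family of its black faces.
Adding up the lengths of its edges in two ways, we see that it has $|S|$ white faces. So
$$\chi=v-\sum_{\Gamma\in S}|\Gamma|+2|S|=v-w(S)\ge|V(S)|-w(S)\ge2.$$
As $\chi\le2$, equality holds throughout.
\end{proof}

The next lemma provides unit cycles other than polygons.

\begin{Lemma}\label{second}
Let $T$ be coherent and $d\ge2$. Every edge $e$ of a polygon $\Gamma$ lies on a unit cycle different from $\Gamma$.
\end{Lemma}

\begin{proof}
Suppose not. We will shrink $\Gamma$ to a point and then open it up in different ways.
Fix a configuration $\theta$. Choose $\phi$ so that $\ell_0=\ell+\delta\phi$ equals $1$ on $e$
and $0$ on the other edges of $\Gamma$. Let $G'$ be obtained from $G$ by deleting the edges of $\Gamma$
and identifying its vertices.

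Every simple directed cycle of $G'$ has $\ell_0$-length at least $1$.
This is clear if it is closed in $G$. Otherwise it is a path $\gamma$ between two vertices of $\Gamma$,
which we close up by an arc $\alpha$ of $\Gamma$. If $e\notin\alpha$, then $\ell_0(\gamma)=\ell(\gamma\alpha)\ge1$.
If $e\in\alpha$, then $\ell_0(\gamma)=\ell(\gamma\alpha)-1\ge1$ by our assumption.

So $\ell_0-\epsilon$ has no negative cycles in $G'$ for a small $\epsilon>0$.
Let $\psi$ be the directed distance from the merged vertex with respect to $\ell_0-\epsilon$.
Then $\ell_0-\delta\psi\ge\epsilon$ on $G'$. Replacing $\phi$ by $\phi-\psi$,
we can assume that $\ell_0$ is positive on all edges outside $\Gamma$.

The map $\theta+\phi$ sends $\Gamma$ to one point and is a configuration for each of the other polygons.
For any edge $e'$ of $\Gamma$, move the vertices of $\Gamma$ slightly apart, in the linear order
that begins at the head of $e'$. We get a configuration of $T$ whose lengths are close to $1$ on $e'$,
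to $0$ on the rest of $\Gamma$, and to $\ell_0$ outside $\Gamma$.
By Lemma~\ref{basic}(2), there is a closed walk that consists of a path outside $\Gamma$ and a non-empty proper
arc of $\Gamma$. Its length depends on whether $e'$ lies on this arc, contrary to coherence.
\end{proof}

\begin{Theorem}\label{filling}
Every unit cycle of a coherent polygonal diagram belongs to a filling.
\end{Theorem}

For the inductive step we have to know how a subdiagram is attached to the rest of the diagram.

\begin{Lemma}\label{attach}
Let $S$ be a maximal proper subdiagram of a coherent diagram $T$, and let $B$ be the set of points of $V(S)$
that lie on polygons outside $S$. Assume that Theorem~\ref{filling} holds for all diagrams $T_\sigma$.
\begin{enumerate}
\item A unit cycle $W\ne\sigma$ of $T_\sigma$ cannot contain both edges of $\sigma$ at a point of $B$.
\item Every configuration of $T$ is injective on $B$, and all of them induce the same cyclic order
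$(u_1,\dots,u_r)$ on $B$. Here $r\ge2$.
\item For every $i\in\bZ/r$ there is a directed path $\gamma_i$ in $S$ from $u_i$ to $u_{i+1}$
whose length is less than $1$ in every configuration of $T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Include $W$ in a filling of $T_\sigma$. If $W$ has an edge in $\sigma$, then the sphere that contains $W$
has $\sigma$ and at least one more polygon as black faces. By Lemma~\ref{sphere} and the maximality of $S$,
all polygons of $T_\sigma$ are faces of this sphere. If $W$ and $\sigma$ share both edges at a point $u$,
then they are the only faces at $u$. So $u\notin B$.

(2) Suppose that $\theta_u=\theta_{u'}$ for a configuration $\theta$ and different $u,u'\in B$.
Then no polygon of $T$ contains both $u$ and $u'$, and in particular $|V(S)|\ge3$.
We may assume that no other points coincide. Separating $u$ and $u'$ in the two possible ways,
we get configurations that induce cyclic orders
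$$\sigma=(\dots,x,u,u',\dots)\quad\text{and}\quad\sigma'=(\dots,x,u',u,\dots)$$
on $V(S)$. By Lemma~\ref{second}, the edge $x\to u$ of $\sigma$ lies on a unit cycle $W\ne\sigma$ of $T_\sigma$.
By (1), $W$ leaves $u$ along an edge outside $\sigma$. This edge does not end at $u'$, so it passes over $u'$.
Since $W$ goes around the circle once, it does not visit $u'$.
Replacing $x\to u$ by $x\to u'\to u$, we get a closed walk in $T_{\sigma'}$ whose length is close to $1$,
hence equal to $1$. This contradicts (1) for $\sigma'$ and $u'$.

The cyclic order on $B$ is constant because $X(T)$ is connected, and $r\ge2$ by Lemma~\ref{basic}(2).

(3) Fix a configuration $\theta$ of $S$. Let $\rho$ be the directed distance from $u_i$ in the graph of $S$,
and let $\gamma$ be a shortest path from $u_i$ to $u_{i+1}$. By (2), the length of $\gamma$ is never an integer
on $X(T)$, so its integer part there is a constant $m$. For an injective configuration of $S$,
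this integer part depends only on the cyclic order. By Lemma~\ref{heredity} and density,
$\gamma$ has length at least $m$ in every configuration of $S$. But
$$\ell-t\,\delta\rho\ge(1-t)\ell>0\quad\text{for }0\le t<1.$$
So $\theta-t\rho$ is a configuration of $S$, in which $\gamma$ has length $(1-t)\ell(\gamma)$. Therefore $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{filling}]
We use induction on the number of edges. Let $Z$ be a unit cycle.
The case $d=1$ is trivial. If $d=2$, then the two polygons have exactly two common vertices,
and $G$ consists of two paths from the first of them to the second and two paths back.
The cycle $Z$ uses one path of each kind, and the other two paths form a closed walk.
From now on $d\ge3$.

\begin{Step}
Suppose that some proper subdiagram has at least two polygons. Let $S$ be a maximal one.
The diagrams $S$ and $T_\sigma$ are coherent and have fewer edges than $T$, so Lemma~\ref{attach} applies.
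If all edges of $Z$ belong to $S$, include $Z$ in a filling of $S$ and add the polygons outside $S$.

Otherwise fix an injective configuration of $T$, and let $\sigma$ be the induced order on $V(S)$.
Each maximal subpath of $Z$ made of edges of $S$ joins two different points of $B$ and has length less than $1$.
So it has the same length as the arc of $\sigma$ with the same ends.
Replacing all such subpaths by arcs, we get a unit cycle $Z_\sigma\ne\sigma$ of $T_\sigma$.
By Lemma~\ref{attach}(1), each of the subpaths goes from some $u_i$ to $u_{i+1}$. We take it as $\gamma_i$.
For the remaining indices we choose $\gamma_i$ by Lemma~\ref{attach}(3).
Then $Z_0=\gamma_1\cdots\gamma_r$ is a unit cycle of $S$.

Include $Z_\sigma$ in a filling of $T_\sigma$. The interior vertices of the arc of $\sigma$ from $u_i$ to $u_{i+1}$
have valence $1$ in $T_\sigma$, so this arc lies in one member of the filling. Replace it by $\gamma_i$, for every $i$.
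This gives unit cycles of $T$, one of them equal to $Z$, that partition the edges of $Z_0$ and the edges outside $S$.
It remains to include $Z_0$ in a filling of $S$ and to add the other members of that filling.
\end{Step}

\begin{Step}
Now suppose that every proper subdiagram is a single polygon. We first show that $T$ is spherical.
There are no digons, because removing a digon would leave a subdiagram.
Two polygons have at most one common vertex, because otherwise they would form a subdiagram.

Every edge $e$ is contractible. Indeed, if a subfamily contains the polygon of $e$, then contraction
lowers both sides of \eqref{hall} by $1$. For other subfamilies it lowers the left side by at most $1$.
It does not change it for a single polygon, and for several polygons \eqref{hall} was strict.

Since $d\le n-2$, the valences add up to $n-2+2d<3n$. Let $y$ be a point of valence at most $2$.
By Lemma~\ref{second}, there is a unit cycle $W$ through $y$ which is not a polygon of $T$.
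If $y$ has valence $1$, let $e$ be the edge leaving $y$. If $y$ has valence $2$, let $e$ be the edge leaving $y$
that is not in $W$. By Lemma~\ref{contraction} and its proof, $T/e$ is coherent and the image of $W$ is a unit cycle.
Include this image in a filling of $T/e$.

If $y$ has valence $1$, then the other members of the filling use no edges at $y$, and so they are closed walks in $G$.
If $y$ has valence $2$, then the only edge at $y$ that they use is the incoming edge not in $W$,
and we insert $e$ after it. In both cases, adding $W$ gives a partition of the edges of $G$ into $d$ closed walks,
that is, a filling. The sphere that contains $W$ has at least two black faces.
They form a subdiagram, which must be $T$.
\end{Step}

\begin{Step}
The cycle $Z$ is now a simple closed curve on this sphere, and the black faces along its edges
all lie on the same side of it. The edges of the black faces on that side are partitioned by $Z$ and the white faces
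on that side. Adding the black faces on the other side, we get a filling that contains $Z$.
\end{Step}
This completes the induction.
\end{proof}

\begin{Theorem}\label{chains}
A polygonal diagram is coherent if and only if any two of its polygons are joined by a chain
of spherical subdiagrams in which consecutive members share a polygon.
\end{Theorem}

\begin{proof}
A spherical diagram has $d$ white faces by Euler's formula. Their boundaries are closed directed walks
that partition the edges, so each of them has length $1$ in any configuration.
Boundaries of faces generate $H_1(G,\bZ)$. By Lemma~\ref{winding}, a spherical diagram is coherent.

Let $S_1,S_2$ be coherent subdiagrams with a common polygon. For two configurations of $S_1\cup S_2$
we have $\ell'-\ell=\delta\phi_k$ on $S_k$. By Lemma~\ref{basic}, $V(S_1)\cap V(S_2)$ is the vertex set
of the connected graph of $S_1\cap S_2$. So $\phi_1-\phi_2$ is constant on it, and the two functions glue
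after adding a constant. Hence $S_1\cup S_2$ is coherent. This proves the ``if'' part.

Conversely, let $T$ be coherent. Let $S$ be the family of polygons joined by chains to a given polygon.
It is a subdiagram by Lemma~\ref{basic}(3). Suppose that $S\ne T$, and let $T'$ be a minimal subdiagram
that properly contains $S$. Then Lemma~\ref{attach} applies to $S\subset T'$.
By Lemma~\ref{second}, $T'_\sigma$ has a unit cycle with edges both in $\sigma$ and outside $\sigma$.
Replacing arcs of $\sigma$ by the paths $\gamma_i$, we get a unit cycle of $T'$ with edges both in $S$ and outside $S$.
By Theorem~\ref{filling} and Lemma~\ref{sphere}, some spherical subdiagram meets $S$ but is not contained in it.
This contradicts the definition of $S$.
\end{proof}

\section{Corners and Parke--Taylor Factors}\label{corners}

For the rest of the paper $T$ consists of triples.
For a function $f$ with at most a simple pole along $p_{ij}=0$, let
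$\Res_{ij}f=(p_{ij}f)|_{\lambda_i=\lambda_j}$. If $n\ge4$, then
$$\Res_{ij}\PT(\sigma)=\begin{cases}
\phantom{-}\PT(\bar\sigma)&\text{if $j$ immediately follows $i$,}\\
-\PT(\bar\sigma)&\text{if $i$ immediately follows $j$,}\\
\phantom{-}0&\text{otherwise,}
\end{cases}$$
where $\bar\sigma$ is obtained by merging $i$ and $j$. By homogeneity in $\lambda_j$, a linear combination
of Parke--Taylor factors has a pole along $p_{ij}=0$ if and only if its residue is non-zero.
In particular, $f_T$ has no pole there unless a triple contains $i$ and $j$,
and $\Res_{ij}f_T=f_{T_e}$ for a contractible edge $e=(i\to j)$.

The following fact is contained in \cite{ABCPT}. We include a proof for completeness.

\begin{Lemma}\label{reversal}
Reversing the orientation of one triple changes $f_T$ to $-f_T$.
\end{Lemma}

\begin{proof}
It suffices to show that $\sum_{\sigma\in\Ext(F)}\PT(\sigma)=0$ for any list $F$ of at most $n-3$ oriented triples.
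For $n=3$ this says that $\PT(123)+\PT(132)=0$. Let $n\ge4$.
If no triple contains $i$ and $j$, then the terms of $\Res_{ij}$ cancel in pairs.
Otherwise the residue is either an empty sum or, up to sign, a sum of the same kind
for at most $n-4$ triples on $n-1$ points. So it vanishes by induction.
Thus our sum has no poles. Being homogeneous of negative degree, it is zero.
\end{proof}

Parke--Taylor factors are linearly dependent, so $f_T$ does not determine the coefficients in \eqref{expansion}.
It does determine some of them.

\begin{Definition}
Let $T$ be an oriented diagram. If $n=3$, the only element of $\Ext(T)$ is called a {\em corner}.
If $n\ge4$, the corners of $T$ are the lifts of the corners of $T_e$, for all contractible edges $e$.
Corners exist by Lemma~\ref{twoedges}.
\end{Definition}

\begin{Lemma}\label{coefficient}
If $\sum_{\sigma\in\Ext(T)}c_\sigma\PT(\sigma)=0$, then $c_\sigma=0$ for every corner $\sigma$.
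In particular, $f_T\ne0$.
\end{Lemma}

\begin{proof}
This is clear for $n=3$. The residue along a contractible edge $e$ is a relation of the same kind for $T_e$,
in which the coefficient of a cyclic order equals the coefficient of its lift. Now use induction.
\end{proof}

Contraction creates digons, so we allow them in the next statement.

\begin{Proposition}\label{test}
Let $T^+$ be obtained from an oriented diagram $T$ by adding some digons (possibly none).
If all corners of $T$ lie in one component of $X(T^+)$, then $T^+$ is coherent.
\end{Proposition}

\begin{proof}
We use induction on $n$, the case $n=3$ being clear.

Suppose that $T$ together with one digon $\{u,v\}$ is coherent. Then $\theta_u\ne\theta_v$ on $X(T)$.
Otherwise the two ways of separating $u$ from $v$ would give different lengths to the closed walk
formed by the edge $u\to v$ of the digon and a path from $v$ to $u$ in $T$.
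So adding such a digon does not change $X(T)$. Since the hypothesis survives removal of digons,
we may assume that $T^+$ has at most one digon.

By Lemma~\ref{twoedges}, there is a point $y$ of valence at most $2$ that does not lie on the digon.
Take any injective configuration. Going around the circle from $y$, let $p$ be the first
and $q$ the last neighbor of $y$ in $G$. Then $p\ne q$, and within $X(T^+)$ we can slide $y$
until it is next to $p$, or until it is next to $q$. By Lemma~\ref{twoedges}, in one of these two ways
we reach the lift of a configuration of $T^+/e$ for a contractible edge $e$.

The diagram $T^+/e$ is obtained from $T_e$ by adding digons. The corners of $T_e$ lift to corners of $T$,
so they lie in one component of $X(T^+/e)$ by Lemma~\ref{contraction}. By induction, $T^+/e$ is coherent.
Using Lemma~\ref{contraction} again, we see that our configuration lies in the component of $X(T^+)$
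that contains the corners.
\end{proof}

\section{Chambers and Positive Weights}\label{weights}

\begin{Step}\label{dictionary}
Let $R$ be a chamber, and orient $T$ by $\tR$. Write
$$\lambda_i=r_i(\cos\pi\theta_i,\sin\pi\theta_i),\qquad r_i>0.$$
Reducing $\theta_i$ modulo $1$ gives a map $\tR\to X(T)$. Apart from the radii, this is a covering map
onto a component of $X(T)$. We denote the corresponding component of $\Ext(T)$ by $\Ext(R)$.
Every component of $X(T)$, for every orientation, arises from some $\tR$.

Since $p_{ij}=r_ir_j\sin\pi(\theta_j-\theta_i)$, every closed directed walk $Z$ satisfies
\begin{equation}\label{sign}
\operatorname{sign}\prod_{(i\to j)\in Z}p_{ij}=(-1)^{\ell(Z)}.
\end{equation}
For an edge $i\to j$, the sign of $p_{ij}$ is constant on $\tR$. As $G$ is connected, two points of $\tR$
with the same configuration differ only by their radii and a common sign.
So $R$ contains exactly one cell for each $\sigma\in\Ext(R)$, and no others.
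The computation \eqref{sign}, applied to the polygon $\sigma$, shows that $\PT(\sigma)<0$ on this cell.
Therefore compatible orientations of the cells give all factors the same sign,
and the canonical form of $R$ is
\begin{equation}\label{canonical}
\pm\sum_{\sigma\in\Ext(R)}\PT(\sigma)\,d^{2n}\lambda/\GL_2.
\end{equation}
\end{Step}

For an $(n-2)\times n$ matrix $M$, let $M_{ab}$ be the maximal minor without the columns $a$ and $b$.
If $M$ has full rank, these minors are the Pl\"ucker coordinates of $\ker M$ up to sign.
The set $\cM_R$ is connected and contains $M(\lambda)$ for $\lambda\in\tR$.
It follows that $R$ is parametrized by positive weights if and only if
$M_{ab}$ has no zeros on $\cM_R$ for every edge $ab$ of $G$.

\begin{Lemma}\label{positive}
If $R$ is parametrized by positive weights, then $\Ext(R)$ contains all corners of $T$.
\end{Lemma}

\begin{proof}
We use induction on $n$, the case $n=3$ being clear.
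Let $e=(i\to j)$ be a contractible edge of a triple $\tau=(i,j,k)$.
Changing the sign of $\lambda_j$ affects neither the hypothesis nor $\Ext(R)$,
so we can assume that $p_{ij}>0$ on $\tR$. Then $p_{jk}p_{ki}<0$ by \eqref{sign}.
In each matrix of $\cM_R$, replace the entries of the row $\tau$ in the columns $i,j,k$
by $\pm(1,-1,0)$, keeping the signs of the first two.
This gives a set $\cM'$ in the closure of $\cM_R$.

Let $ab$ be an edge of a triple other than $\tau$. We claim that $M_{ab}$ has no zeros on $\cM'$.
Its terms correspond to matchings of the triples with the points of $N\setminus\{a,b\}$.
Any one term can be made dominant on $\cM_R$, so all terms have the same sign there.
Hence it suffices to find a matching in which $\tau$ is not matched with $k$.
By Hall's marriage theorem, the triples of $T_e$ can be matched with its points other than the images of $a$ and $b$.
View this as a matching in $T$. It leaves exactly one point of $N\setminus\{a,b\}$ unused,
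namely $i$ or $j$, and we match $\tau$ with this point.

The row $\tau$ of a matrix in $\cM'$ says that $\lambda_i=\lambda_j$.
Deleting this row and adding up the columns $i$ and $j$ identifies $\cM'$ with the set of all matrices
for $T_e$ with a certain sign pattern. By the claim, their kernels are planes in $U_{T_e}$,
and so they lie in one chamber $R'$. A linear relation between three pairwise independent vectors in $\bR^2$
is unique up to a scalar, so our sign pattern is that of $\cM_{R'}$, up to signs of rows.
Thus $R'$ is parametrized by positive weights, and every point of $R'$ is the kernel of a matrix in $\cM'$.
By continuity of the kernel at matrices of full rank, it is a limit of points of $R$.

Choose $\tR'$ in the closure of $\tR$. It induces the given orientation on $T_e$,
and the lifts of elements of $\Ext(R')$ belong to $\Ext(R)$.
By induction, $\Ext(R')$ contains all corners of $T_e$.
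\end{proof}

\begin{Lemma}\label{kasteleyn}
Let $S$ be a spherical subdiagram of $T$, let $M\in\cM_R$, and let $x\in\ker M$.
If $x$ vanishes on a triple $\tau\in S$, then it vanishes on $V(S)$.
\end{Lemma}

\begin{proof}
We have to show that the square submatrix of $M$ with rows $S\setminus\{\tau\}$ and columns $V(S)\setminus\tau$
is invertible. Any $s$ of its triples cover at least $s+3$ points together with $\tau$.
So by Hall's theorem its determinant has a non-zero term. We check that all non-zero terms have the same sign.

Draw the incidence graph of $S$ on the sphere by joining the center of each black face to its vertices,
and label its edges by the entries of $M$. Its faces correspond to white faces,
whose boundaries have length $1$ (see the proof of Theorem~\ref{chains}).
An edge $i\to j$ of a triple $(i,j,k)$ contributes two entries to the boundary of such a face.
Their product has the sign of $p_{jk}p_{ki}$, which is the sign of $-p_{ij}$.
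By \eqref{sign}, the product of the entries around a face with $2m$ sides has sign $(-1)^{m-1}$.
Multiplying over faces and using Euler's formula, we find that the product along a simple cycle
with $2m$ edges and $r$ vertices strictly on one side has sign $(-1)^{m-1+r}$.

Two matchings differ along disjoint alternating cycles. For each of these cycles, the vertex $\tau$
and its three neighbors lie on one side. The vertices on the other side are matched with each other,
so their number $r$ is even. The sign $(-1)^{m-1}$ of the product cancels the sign of the cyclic permutation,
and the two terms have the same sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Conditions (c) and (d) are equivalent by Theorem~\ref{chains}.
If (c) holds, then $\Ext(R)=\Ext(T)$, and $\pm\omega_T$ is the canonical form of $R$ by \eqref{canonical}.
This gives (a) and the last assertion.

Assume (d). Let $M\in\cM_R$ and let $ab$ be an edge. If $x\in\ker M$ vanishes at $a$ and $b$,
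then it vanishes on the triple of this edge. Applying Lemma~\ref{kasteleyn} along chains, we get $x=0$.
So $M_{ab}\ne0$, which proves (b).

If (a) holds, then $f_T=\sum_{\sigma\in\Ext(R)}c_\sigma\PT(\sigma)$.
Subtracting this from \eqref{expansion} and using Lemma~\ref{coefficient},
we see that $\Ext(R)$ contains all corners. If (b) holds, the same is true by Lemma~\ref{positive}.
In both cases Proposition~\ref{test} gives (c).
\end{proof}

\section{Irreducible Diagrams and their Number}\label{last}

\begin{proof}[Proof of Theorem~\ref{irreducible}]
As we saw in the proof of Theorem~\ref{filling}, two triples of $T$ have at most one common point,
and every edge $e$ is contractible (coherence was not used for this).
The residue of $f_T$ along $e$ is $f_{T_e}$, which is non-zero by Lemma~\ref{coefficient}.
So $U_T$ is exactly the complement to the polar divisor of $\omega_T$.

Since $T$ is irreducible, condition (d) of Theorem~\ref{main} says that $T$ itself is spherical.
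Thus, by that theorem and \ref{dictionary}, each of (1), (2), (3) holds if and only if $T$ is spherical
for some orientation. In this case there are $n-2$ white faces with $3(n-2)$ edges in total.
None of them is a digon, so all of them are triangles. This is condition (4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{rare}]
There are at most $12^m$ planar maps with $m$ edges \cite{Tu}.
So at most $2\cdot12^{3n-6}$ isomorphism classes of diagrams satisfy (4).

For a lower bound on the number of all irreducible diagrams we use the following result \cite[\S7]{CT}.
Let $T$ be an irreducible diagram on $\{1,\dots,m\}$, $m\ge6$, in which $m$ lies in exactly two triples
$\tau$ and $\tau'$, and let $a\notin\tau\cup\tau'$. Replace $m$ by $m+1$ in $\tau'$ and add the triple $\{a,m,m+1\}$.
Then the new diagram is irreducible.

The point $m+1$ has valence $2$, so the construction can be iterated. There are $m-5$ choices of $a$,
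and both $a$ and $T$ can be recovered from the result. Starting with the black faces of an octahedron,
we get at least $(n-6)!$ irreducible diagrams on $\{1,\dots,n\}$.

Each isomorphism class contains at most $5!\cdot n\cdot4^{n-6}$ of them. Indeed, there are at most $n$ choices
for the point labeled $n$. The point labeled $n-1$ is one of its four neighbors, and once it is chosen,
the last step of the construction can be undone. Continuing in this way, we arrive at the octahedron
with five points left to label. Comparing the two estimates proves the Corollary.
\end{proof}

\end{document}
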